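\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\title[Prescribing the Flux of Bryant Surfaces]
{Prescribing the Flux of Bryant Surfaces with Two Embedded Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fluxes occur for complete surfaces of mean curvature $1$ in hyperbolic space with two embedded ends of finite total curvature. The ends always have distinct asymptotic boundaries, which answers a question of Daniel, and they are catenoidal with the same axis and the same growth $1-\mu$. If $\mu<1$, the surface is a catenoid cousin. Every $\mu>1$ occurs in every genus greater than $\sqrt\mu$, and in every genus if $\mu$ is not an integer. The values $\mu=2$ and $\mu=3$ do not occur in genus one.
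\end{abstract}

\maketitle

\section{Introduction}

A Bryant surface is an immersed surface of hyperbolic space $\h^3$ whose principal curvatures have average one. Like a minimal surface of $\R^3$, it can be described by holomorphic data (\cite{bryant}, \cite{uy}). S\'a Earp and Toubiana (\cite{toubiana}) proved that an embedded end of finite total curvature is modelled on a horosphere or on a catenoid cousin. In the second case it has a growth $1-\mu$, with $\mu>0$ and $\mu\neq1$.

Daniel (\cite{daniel}) proved that the flux of Killing fields (\cite{kkms}) carries the same information as the flux matrix of Rossman, Umehara and Yamada (\cite{ruyflux}). Burstall, Carberry, Hertrich-Jeromin and Pedit (\cite{bchp}) have since obtained an identification of this kind for constant mean curvature surfaces in all space forms. Daniel also attached an axis to each catenoidal end and expressed the flux through the axis and the growth. For a surface with two catenoidal ends, he deduced from the balancing formula that the axes and the growths agree, provided that the ends have distinct asymptotic boundaries. He left open whether these boundaries can coincide. The balancing formula is only a necessary condition, and it does not tell which fluxes are attained.

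In $\R^3$, the catenoid is the only complete minimal surface of finite total curvature with two embedded ends (Schoen, \cite{schoen}). Levitt and Rosenberg (\cite{levitt}) obtained the corresponding statement for properly embedded Bryant surfaces. It fails for immersed ones. There are non-rotational examples of genus zero (\cite{uy}), and Rossman and Sato (\cite{sato}) gave a computer-assisted construction of a family of genus one. Fujimori and Rossman (\cite{fujimori}) found such families numerically up to genus twenty, and expected them to exist in higher genus. To our knowledge, existence has not been proved in any genus greater than one.

In this paper we solve the flux problem for two ends. Let $\Sigma$ be a complete immersed Bryant surface with exactly two ends, each embedded and of finite total curvature. We prove the following.
\begin{itemize}
\item The ends of $\Sigma$ have distinct asymptotic boundaries. They are catenoidal, with the same axis and the same growth $1-\mu$. If $\mu<1$, then $\Sigma$ is a catenoid cousin (theorem \ref{twoends}).
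\item Conversely, let $k\geqslant1$ and $\mu>1$. There exists such a surface of genus $k$ and growth $1-\mu$ whenever $\mu+k\notin k(k+1)\Z$ and $(k,\mu)\neq(1,2)$ (theorem \ref{existence} and corollary \ref{range}). In particular the threshold $\mu=1$ is sharp in every positive genus.
\item There is no such surface of genus one with $\mu=2$ or $\mu=3$ (theorem \ref{gaps}).
\end{itemize}
So the fluxes of the surfaces of positive genus are exactly those with $\mu>1$. If the genus is prescribed too, the last result shows that some exceptions are unavoidable. We do not determine all of them: in each genus, the values left undecided are integers lying in one arithmetic progression (remark \ref{open}).

The first result comes from two inequalities valid for any number of ends (theorems \ref{onepoint} and \ref{density}). They rest on the idea behind the Li--Yau inequality (\cite{liyau}; see \cite{chai} for monotonicity formulae in $\h^3$ and \cite{bohle} for the Willmore energy of Bryant surfaces). For the second result we enlarge the family of holomorphic data of \cite{sato} and \cite{fujimori}. As in these papers, symmetry reduces the period problem to one real equation. The new step is to find the sign of the period at the parameters where the monodromy becomes reducible, by comparing a rotation number with the number of zeros of a solution.

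\section{Preliminaries and notations} \label{prel}

All surfaces are connected. We view $\h^3$ as the set of positive Hermitian $2\times2$ matrices of determinant $1$, in the Minkowski space of Hermitian matrices with $\langle X,X\rangle=-\det X$. We follow the conventions of \cite{daniel}. A Bryant surface $X:M\to\h^3$ is written $X=FF^*$, where $F=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a multivalued holomorphic null immersion into $\SL_2(\C)$ with monodromy in $\SU(2)$. Its coordinates in the upper half-space are
\begin{equation} \label{halfspace}
\zeta=\frac{\bar AC+\bar BD}{|A|^2+|B|^2},\qquad w=\frac1{|A|^2+|B|^2}.
\end{equation}
The Weierstrass data are $g=-\rmd B/\rmd A$ and $\omega=A\rmd C-C\rmd A$, and the metric is $(1+|g|^2)^2|\omega|^2$. Unless the surface lies in a horosphere, the hyperbolic Gauss map $G=\rmd C/\rmd A$ is not constant and
\begin{equation} \label{alpha}
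(\rmd F)F^{-1}=\begin{pmatrix}1&-1/G\\G&-1\end{pmatrix}\eta
\end{equation}
for a one-form $\eta$ on $M$. Conversely, if the right-hand side is holomorphic and nowhere zero, any solution in $\SL_2(\C)$ with monodromy in $\SU(2)$ defines a Bryant surface.

Set $W=(W_1,W_2)=(C-GA,D-GB)$ and $h=G\eta/\rmd G$. From (\ref{alpha}) and $\det F=1$ we get
\begin{equation} \label{eqW}
(A,B)=-\frac{\rmd W}{\rmd G},\qquad (C,D)=W-G\frac{\rmd W}{\rmd G},\qquad
\frac{\rmd^2W}{\rmd G^2}=\frac{h}{G^2}W,
\end{equation}
\begin{equation} \label{eqg}
g=-W_2/W_1,\qquad W_1^2\,\rmd g=-\rmd G,\qquad \omega=-W_1\rmd A.
\end{equation}

If the surface is complete with finite total curvature, then $M$ is a compact Riemann surface $\bar M$ with finitely many punctures. In a coordinate $z$ centred at a puncture, we write $f\approx z^s$ if $z^{-s}f$ is holomorphic and non-zero at $0$. We write $f_1\asymp f_2$ if $\ln(f_1/f_2)$ is bounded. After multiplying $F$ on the right by an element of $\SU(2)$, we have $g\approx z^s$ for some $s>0$ (\cite{bryant}). The end is regular if $G$ is meromorphic at the puncture. Its asymptotic boundary is then the value of $G$ there.

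As in \cite{daniel}, an $n$-catenoidal surface is a complete immersed Bryant surface with $n$ ends, all embedded and of finite total curvature. We use the following facts from \cite{toubiana} and \cite{daniel}. Such an end is regular. It is catenoidal of growth $1-\mu$ if $g\approx z^\mu$ and $\omega/\rmd z\approx z^{-1-\mu}$; then $\mu\neq1$ and $G$ is unramified at the puncture. Otherwise it is horospherical or part of a horosphere, and \emph{we set $\mu=1$}. In all cases, if the asymptotic boundary is $\infty$, the canonical representations of \cite{daniel} give
\begin{equation} \label{rows}
|A|^2+|B|^2\asymp|z|^{1-\mu},\qquad |C|^2+|D|^2\asymp|z|^{-1-\mu}.
\end{equation}

The fluxes of Killing fields through an end are encoded in its flux polynomial $\Pi(\xi)=4\pi\Res\left((\xi-G)^2\eta/G\right)$. For a catenoidal end of asymptotic boundary $\cB$ and axis $(\cA,\cB)$,
\begin{equation} \label{poly}
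\Pi(\xi)=2\pi(1-\mu^2)\frac{(\xi-\cA)(\xi-\cB)}{\cB-\cA},
\end{equation}
read as a limit if $\cA$ or $\cB$ is $\infty$. For a horospherical end with $\cB\neq\infty$, it is a multiple of $(\xi-\cB)^2$. The balancing formula says that the flux polynomials of the ends add up to zero.

Finally, a properly embedded Bryant surface whose asymptotic boundary consists of two points is rotational, hence a catenoid cousin (\cite{levitt}).

\section{Inequalities complementing the balancing formula}

\subsection{Subharmonic functions}

Let $P$ be either a point of $\h^3$, in which case we set $\varepsilon=1$, or a non-negative Hermitian matrix of rank one, in which case we set $\varepsilon=0$. Let $\varphi_P=-\langle X,P\rangle-\varepsilon$. In the first case, $\varphi_P=\cosh\mathrm{dist}(X,P)-1$. In the second case, $P$ represents a point at infinity and $\varphi_P$ is the squared norm of a linear combination of the rows of $F$.

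\begin{lemma} \label{subharmonic}
Let $\Sigma$ be a complete Bryant surface of finite total curvature which is not a horosphere. Assume that $\varphi_P$ has finitely many zeros, and that $\varphi_P\asymp|z|^{a_j}$ at each zero and at each end. Then $\sum a_j<0$.
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the mean curvature vector, $\varphi=\varphi_P$ and $\sigma=-\langle\mathbf n,P\rangle$. Since $\Delta X=2X+2\mathbf n$ and $\langle P,P\rangle=-\varepsilon$, we have
$$\Delta\varphi=2(\varphi+\varepsilon+\sigma),\qquad
|\nabla\varphi|^2=\varphi^2+2\varepsilon\varphi-\sigma^2.$$
Hence
$$\Delta\ln\varphi=\left(1+\frac\sigma\varphi\right)^2\geqslant0.$$
A bounded subharmonic function extends across a puncture and its Laplacian has no atom there. Therefore $\int\Delta\ln\varphi=-2\pi\sum a_j$, the integral being taken away from the zeros and the ends.

If this integral vanishes, then $\langle X+\mathbf n,P\rangle$ is constant. The differential of $X+\mathbf n$ is the opposite of the traceless shape operator, which is invertible outside the isolated umbilic points. So the tangential part of $P$ vanishes and $\varphi$ is constant. Then $\Sigma$ is totally umbilic, a contradiction.
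\end{proof}

\subsection{Surfaces with any number of ends}

\begin{thm} \label{onepoint}
Let $\Sigma$ be a complete Bryant surface of finite total curvature whose ends are regular, but not necessarily embedded. If all the ends have the same asymptotic boundary, then $\Sigma$ is a horosphere.
\end{thm}

\begin{proof}
Assume that $\Sigma$ is not a horosphere and that $G$ vanishes at all the ends. At the $j$-th end we can arrange that $G=z^{m_j}$ and $g\approx z^{s_j}$, with $m_j,s_j>0$. By (\ref{eqg}),
\begin{equation} \label{localW}
W_1\approx z^{(m_j-s_j)/2},\qquad W_2\approx z^{(m_j+s_j)/2}.
\end{equation}
Then (\ref{eqW}) shows that $C/W_1\to(m_j+s_j)/(2m_j)$, that $D=\rmO(W_2)$, and that $h$ is holomorphic at $0$ with $h(0)=(s_j^2-m_j^2)/(4m_j^2)$. Thus
$$|C|^2+|D|^2\asymp|z|^{m_j-s_j},\qquad \Res\eta=\frac{s_j^2-m_j^2}{4m_j}.$$
Lemma \ref{subharmonic} applied to $|C|^2+|D|^2$ gives $\sum(m_j-s_j)<0$, and the residues of $\eta$ add up to zero. Hence
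$$\sum\frac{(s_j-m_j)^2}{m_j}=\sum\frac{s_j^2-m_j^2}{m_j}+2\sum(m_j-s_j)<0,$$
which is absurd.
\end{proof}

\begin{thm} \label{density}
Let $\Sigma$ be an $n$-catenoidal surface other than a horosphere, with growths $1-\mu_1,\dots,1-\mu_n$. For $P\in\h^3$, let $N(P)$ be the number of preimages of $P$. For $P$ at infinity, let $N(P)$ be the number of ends of asymptotic boundary $P$. In both cases
$$2N(P)<\sum_{j=1}^n(1+\mu_j).$$
\end{thm}

\begin{proof}
By (\ref{rows}), at the $j$-th end we have $\varphi_P\asymp|z|^{1-\mu_j}$ if $P$ is its asymptotic boundary, and $\varphi_P\asymp|z|^{-1-\mu_j}$ otherwise. In particular the immersion is proper. At a preimage of $P\in\h^3$ we have $\varphi_P\asymp|z|^2$. In both cases the exponents add up to $2N(P)-\sum(1+\mu_j)$, and lemma \ref{subharmonic} applies.
\end{proof}

\subsection{Surfaces with two ends}

\begin{thm} \label{twoends}
Let $\Sigma$ be a $2$-catenoidal surface. Then its ends have distinct asymptotic boundaries $\cB_1$ and $\cB_2$. They are catenoidal, with axes $(\cB_2,\cB_1)$ and $(\cB_1,\cB_2)$, and they have the same growth $1-\mu$. If $\mu<1$, then $\Sigma$ is a catenoid cousin.
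\end{thm}

\begin{proof}
Theorem \ref{onepoint} gives $\cB_1\neq\cB_2$. We can assume that the asymptotic boundaries and the extremities of the axes are all finite. If one end is catenoidal, we argue as in \cite{daniel}. The two flux polynomials are opposite and have two simple roots. So the other end is catenoidal, and (\ref{poly}) gives the axes and $\mu_1=\mu_2$. If neither end is catenoidal, then $\mu_1=\mu_2=1$.

Assume that $\mu_1=\mu_2\leqslant1$. By theorem \ref{density}, every point of $\h^3$ has at most one preimage. Hence $\Sigma$ is properly embedded, and it is a catenoid cousin by \cite{levitt}. This also excludes $\mu_1=\mu_2=1$.
\end{proof}

\section{Surfaces with two ends and prescribed flux}

\subsection{Reduction to a Fuchsian system}

In this section we fix an integer $k\geqslant1$, a positive divisor $d$ of $k$, and a real number $\mu>1$. We set
$$m=k+d,\qquad\theta=\frac1m,\qquad\beta=\frac km,\qquad\lambda=\frac\mu m,\qquad c=\frac{\mu^2-1}{4m},$$
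so that $0<\theta\leqslant\frac12\leqslant\beta<1$. Given distinct points $a,a'\in\C^*$, we consider the compact Riemann surface $\bar M$ and the form $\eta$ defined by
$$G^m=x\left(\frac{x-a}{x-a'}\right)^k,\qquad\eta=c\,\frac{\rmd x}x.$$
For $d=1$ and $0<a=1/a'<1$ these are, up to normalization, the data of \cite{fujimori}. Let
$$p(x)=\frac xG\frac{\rmd G}{\rmd x}=\theta+\beta\left(\frac x{x-a}-\frac x{x-a'}\right).$$
With $Y=(Y_1,Y_2)=(G^{1/2}A,G^{-1/2}C)$, equation (\ref{alpha}) becomes
\begin{equation} \label{system}
x\frac{\rmd Y}{\rmd x}=R(p(x))Y,\qquad
R(p)=\begin{pmatrix}c+\frac p2&-c\\c&-c-\frac p2\end{pmatrix}.
\end{equation}
This is a Fuchsian system on the $x$-sphere. Its exponents are $\pm\lambda/2$ at $0$ and $\infty$, and $\pm\beta/2$ at $a$ and $a'$. A Hermitian matrix $K$ is called invariant by a group of matrices if $LKL^*=K$ for all $L$ in the group. The group is unitarizable if it has a positive definite invariant matrix.

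\begin{lemma} \label{construction}
If the monodromy of (\ref{system}) is unitarizable, then there exists a $2$-catenoidal surface of genus $k$ and growth $1-\mu$.
\end{lemma}

\begin{proof}
The covering $x$ has degree $m$. It has one point above each of $0$ and $\infty$, and $d$ points of ramification index $m/d$ above each of $a$ and $a'$. By the Riemann--Hurwitz formula, $\bar M$ has genus $k$. Let $M=\bar M\setminus x^{-1}\{0,\infty\}$. The form $\eta$ vanishes to order $m/d-1=k/d$ above $a$ and $a'$. The function $G$ has zeros of the same order above $a$ and poles of the same order above $a'$. So the right-hand side of (\ref{alpha}) is holomorphic and nowhere zero on $M$.

Let $\Phi$ be a fundamental solution of (\ref{system}) and $K$ a positive definite invariant matrix, both of determinant $1$. Then $F=\diag(G^{-1/2},G^{1/2})\Phi K^{1/2}$ has monodromy in $\SU(2)$ and defines a Bryant surface.

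Above $x=0$, the function $z=G$ is a coordinate and $h=c/p$ takes the value $(\mu^2-1)/4$. So the differential equation in (\ref{eqW}) has exponents $(1\pm\mu)/2$. Multiplying $F$ by an element of $\SU(2)$, we can assume that $W_2\approx z^{(1+\mu)/2}$. The local monodromy is then triangular and unitary, hence diagonal, and so $W_1\approx z^{(1-\mu)/2}$. By (\ref{eqg}), $g\approx z^\mu$ and $\omega/\rmd z\approx z^{-1-\mu}$. Thus the end is complete and has finite total curvature. By (\ref{eqW}), $C/A\approx z$, $B/A\approx z^\mu$ and $D/C\approx z^\mu$. Formula (\ref{halfspace}) now shows that $\zeta$ is of class $C^1$ at $z=0$, with invertible differential. So the end is embedded, and it is catenoidal of growth $1-\mu$.

Exchanging the rows of $F$ replaces $(G,\eta)$ by $(1/G,-\eta)$ and does not change $h$. Since $p(\infty)=p(0)$, the same argument applies to the other end.
\end{proof}

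We set $J=\diag(1,-1)$ and $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $SR(p)S=-R(p)$. If $\nu^2=p(p+4c)$, then $R(p)$ multiplies the vector $(\nu+p,\nu-p)$ by $\nu/2$. We shall use this for $p=\theta$, where $\nu=\pm\lambda$, and for $p=\theta+b$ with $b=\pm\beta$. In the latter case $\nu^2=(\theta+b)(\theta\mu^2+b)$. Since $(\theta+\beta)(\theta\mu^2+\beta)-(\lambda+\beta)^2=\theta\beta(\mu-1)^2$, we have
\begin{equation} \label{nu}
\nu^2>(\lambda+\beta)^2\ \text{ if }b=\beta,\qquad
\nu^2\leqslant0\ \text{ if }b=-\beta\text{ and }\lambda\geqslant1.
\end{equation}

\subsection{The case where $\lambda$ is an integer}

Here we make the logarithmic terms vanish, as is done for reducible surfaces in \cite{uy} and \cite{ruylow}.

\begin{prop} \label{resonant}
If $\lambda=n$ is an integer and $n\geqslant2$, then the monodromy of (\ref{system}) is finite for some choice of $a$ and $a'$.
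\end{prop}

\begin{proof}
Set $u=1/a$ and $v=1/a'$. Then $p=\theta+\sum_{i\geqslant1}p_ix^i$ with $p_i=\beta(v^i-u^i)$. The series $x^{-n/2}\sum Z_jx^j$, with $Z_0=(\mu-1,\mu+1)$, solves (\ref{system}) if and only if
$$\left(j-\frac n2-R(\theta)\right)Z_j=\frac12\sum_{i=1}^jp_iJZ_{j-i}\qquad(j\geqslant1).$$
For $0<j<n$ this determines $Z_j$ as a homogeneous polynomial of degree $j$ in $(u,v)$, divisible by $u-v$. The equation for $j=n$ can be solved if and only if
$$\Lambda(u,v)=\sum_{i=1}^np_i\det(Z_0,JZ_{n-i})$$
vanishes, and then the monodromy at $0$ is $\pm I$. The polynomial $\Lambda$ is homogeneous of degree $n$ and congruent to $p_n\det(Z_0,JZ_0)$ modulo $(u-v)^2$. So $u-v$ is a simple factor of $\Lambda$.

Assume that $\Lambda$ vanishes at $(1,0)$ or at $(0,1)$. The corresponding system has $p=\theta+bx/(x-1)$ with $b=\pm\beta$, and its singular points are $0$, $1$ and $\infty$. Since its monodromy at $0$ is $\pm I$, it has two solutions $x^{-n/2}(x-1)^{\pm\beta/2}V_\pm(x)$, where $V_\pm$ are non-zero polynomial vectors. Their orders of growth at infinity, $(-n\pm\beta)/2+\deg V_\pm$, are distinct, so they are the two eigenvalues $\pm\nu/2$ of $R(\theta+b)$. Hence $0<\nu^2\leqslant(n+\beta)^2$, contradicting (\ref{nu}).

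Since $n\geqslant2$, it follows that $\Lambda$ has a zero with $uv(u-v)\neq0$. We have $p(aa'/x)=p(x)$, so $Y(x)\mapsto SY(aa'/x)$ preserves the solutions of (\ref{system}). Therefore, at this zero of $\Lambda$, the monodromy at $\infty$ is also $\pm I$. Up to sign, the monodromy group is generated by the monodromy at $a$, which has finite order.
\end{proof}

\subsection{The case where $\lambda$ is not an integer}

Let $n$ be the integer part of $\lambda$. We assume that one of the following conditions holds, and we define $b$ accordingly:
\begin{itemize}
\item[(I)] $\lambda-n>1-\beta$, and $b=\beta$;
\item[(II)] $0<\lambda-n<1-\beta$, $n\geqslant1$, and $b=-\beta$.
\end{itemize}
Then $\lambda+b$ lies in $(n+1,n+2)$ in case (I) and in $(n-1,n)$ in case (II). So none of $\lambda$, $b$ and $\lambda+b$ is an integer.

For $t\in(0,1)$ we take $(a,a')=(t,1/t)$ in case (I) and $(a,a')=(1/t,t)$ in case (II). Thus
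$$p(x)=\theta+b\left(\frac x{x-t}+\frac{tx}{1-tx}\right),$$
which also makes sense for $t=0$. On the unit circle the expression in brackets is the Poisson kernel $(1-t^2)/|x-t|^2$. Let $\Phi_t$ be the fundamental solution with $\Phi_t(-1)=I$, and let $\Gamma_t$ be the group of its monodromies along the loops contained in the closed unit disk. We write $\delta(K)=K_{11}-K_{22}$ for a Hermitian matrix, and $\delta(v)=\delta(vv^*)=|v_1|^2-|v_2|^2$ for a vector.

\begin{lemma} \label{reflection}
If $K$ is invariant by $\Gamma_t$ and $\delta(K)=0$, then $K$ is invariant by the whole monodromy group.
\end{lemma}

\begin{proof}
Since $p$ is real on the unit circle, we have $\Phi_t(x)=S\overline{\Phi_t(1/\bar x)}S$. So the whole group is generated by the matrices $L$ and $S\bar LS$ with $L\in\Gamma_t$. The condition $\delta(K)=0$ means that $S\bar KS=K$.
\end{proof}

\subsubsection{The rotation number}

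Along $x=e^{i\tau}$ the system reads $\rmd Y/\rmd\tau=iR(p)Y$, with $iR(p)\in\mathfrak{su}(1,1)$. So $\delta(Y)$ is constant, and $S\bar Y$ is a solution whenever $Y$ is. The sign of $\delta$ on an eigenvector of the monodromy is its Krein signature.

Any periodic system with coefficients in $\mathfrak{su}(1,1)$ has a rotation number $r$: for a non-zero solution with $\delta(Y)\geqslant0$, the mean increase of $\arg Y_1$ per period is $\pi r$. This does not depend on the solution, because the quotient of $Y_1$ by the upper left entry of the fundamental solution stays in a half-plane. Considering $S\bar Y$, we see that if $\delta(Y)\leqslant0$, then the mean increase of $\arg Y_2$ is $-\pi r$. On the vectors $(y,\bar y)$ the flow acts through $\SL_2(\R)$, and $r$ is Poincar\'e's rotation number. Hence $r$ is continuous for the uniform convergence of the fundamental solution on a period. Moreover, if $r\notin\Z$, the monodromy over a period has trace $2\cos\pi r$.

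We denote by $r(t)$ the rotation number of (\ref{system}) along the unit circle. It is a continuous function on $[0,1)$.

\begin{lemma} \label{limits}
In case (I), we have $r(0)>\lambda+b$, and $r(t)<\lambda+b$ for $t$ close to $1$. In case (II), we have $r(0)=0$, and $r(t)>\lambda+b$ for $t$ close to $1$.
\end{lemma}

\begin{proof}
For $t=0$ the coefficient $p=\theta+b$ is constant, and we use (\ref{nu}). In case (I) we take $\nu>0$. The solution $e^{i\nu\tau/2}(\nu+p,\nu-p)$ has $\delta>0$, so $r(0)=\nu>\lambda+b$. In case (II) the matrix $iR(p)$ has a real eigenvalue, so $r(0)=0$.

When $t\to1$, the Poisson kernel tends to the mass $2\pi$ at $\tau=0$. We reparametrize $[-\pi,\pi]$ by the sum of $\tau$ and of the integral of this kernel from $-\pi$ to $\tau$. The coefficients of the system are then bounded and converge weakly, so the fundamental solution converges uniformly. The limit system has coefficient $iR(\theta)$ for a time $\pi$, then $ibJ/2$ for a time $2\pi$, then $iR(\theta)$ for a time $\pi$. We have
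$$R(\theta)=\frac\lambda2\begin{pmatrix}\cosh s&-\sinh s\\ \sinh s&-\cosh s\end{pmatrix}
\qquad\text{with }s=\ln\mu.$$
Let $s$ vary in $[0,\ln\mu]$ in this formula, and let $r_s$ be the rotation number of the resulting system. Then $r_0=\lambda+b$, and half the trace of the monodromy is
$$\cos\pi(\lambda+b)-(\cosh s-1)\sin\pi\lambda\,\sin\pi b.$$
Hence $r_s\neq\lambda+b$ for all $s>0$. For small $s>0$, and therefore for all $s>0$, the number $r_s-\lambda-b$ has the sign of $\sin\pi\lambda\,\sin\pi b/\sin\pi(\lambda+b)$. This is negative in case (I) and positive in case (II).
\end{proof}

\subsubsection{Reducible monodromy}

\begin{lemma} \label{signs}
Let $t\in(0,1)$ and let $v$ be a common eigenvector of $\Gamma_t$.
\begin{itemize}
\item[(a)] If $r(t)=\lambda+b$, then $\delta(v)<0$.
\item[(b)] In case (I), if $r(t)>\lambda+b$, then $\delta(v)>0$.
\item[(c)] In case (II), if $r(t)=2n-\lambda+b$, then $\delta(v)>0$.
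\end{itemize}
\end{lemma}

\begin{proof}
The solution $Y=\Phi_tv$ is an eigenvector of both local monodromies, and $\lambda,b\notin\Z$. So
$$Y=x^{\epsilon\lambda/2}(x-t)^{\epsilon'b/2}(y_1(x),y_2(x)),$$
where $\epsilon,\epsilon'\in\{\pm1\}$ and $y_1$, $y_2$ are holomorphic on the closed disk, with no common zero. Let $n_j\geqslant0$ be the number of zeros of $y_j$ in the disk. The argument principle gives
\begin{align}
r(t)&=\epsilon\lambda+\epsilon'b+2n_1\qquad\text{if }\delta(v)\geqslant0, \label{plus}\\
-r(t)&=\epsilon\lambda+\epsilon'b+2n_2\qquad\text{if }\delta(v)\leqslant0. \label{minus}
\end{align}
Equation (\ref{minus}) implies $r(t)\leqslant\lambda+\beta$, which proves (b). In the situation of (c), the number $\lambda-b\in(n,n+1)$ is not an integer either. So (\ref{minus}) forces $\epsilon=1$, $\epsilon'=-1$ and $n_2=-n<0$. This proves (c).

Assume that $r(t)=\lambda+b$ and $\delta(v)\geqslant0$. Then (\ref{plus}) forces $\epsilon=\epsilon'=1$ and $n_1=0$. So $f=y_2/y_1$ is holomorphic on the disk. It is real on the real axis, since the Frobenius series at $0$ can be taken with real coefficients. The eigenvectors of the residues at $0$ and $t$ give $f(0)=\frac{\mu-1}{\mu+1}>0$ and $f(t)=0$. Moreover
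$$xf'=c(1-f)^2-pf.$$
Hence $f'=c/x>0$ at every zero of $f$ in $(0,t)$, and $f'(t)=\frac c{t(1+b)}>0$. But $f'\leqslant0$ at the first zero of $f$ in $(0,t]$. This contradiction proves (a).
\end{proof}

\subsubsection{Solution of the period problem}

The group $\Gamma_t$ is generated by two matrices of traces $2\cos\pi\lambda$ and $2\cos\pi b$, whose product is the monodromy along the unit circle. We recall two classical facts about such a pair in $\SL_2(\C)$. It is reducible if and only if the product has trace $2\cos\pi(\lambda\pm b)$. If this trace lies strictly between these two values, the pair is unitarizable: the three traces are then attained in $\SU(2)$, and they determine an irreducible pair up to conjugation.

Let $U$ be the open set of the $t\in(0,1)$ for which the trace lies strictly between these values. For $t\in U$, irreducibility shows that $\Gamma_t$ has a unique non-negative invariant matrix $K_t$ of trace $1$, and that $K_t$ is positive definite. By uniqueness and compactness, $K_t$ is continuous on $U$.

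\begin{lemma} \label{boundary}
Let $t_j\in U$ tend to $t_*\in[0,1)$, and assume that $K_{t_j}$ tends to $K$.
\begin{itemize}
\item[(a)] If $t_*>0$ and $\Gamma_{t_*}$ is reducible, then $K$ is a sum of one or two matrices $vv^*$, where the $v$ are common eigenvectors of $\Gamma_{t_*}$.
\item[(b)] In case (I), if $t_*=0$, then $\delta(K)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the matrix $K$ is invariant by $\Gamma_{t_*}$. If it has rank one, its image is an invariant line. Otherwise $K^{-1/2}\Gamma_{t_*}K^{1/2}$ is unitary and reducible. It is then diagonal in an orthonormal basis, and we take the images of this basis by $K^{1/2}$.

For (b), consider the function $|x|^\lambda|x-t|^\beta\tr(\Phi_tK_t\Phi_t^*)$ on the unit disk. It is single-valued and bounded. Away from $0$ and $t$ it is locally a sum of squared moduli of holomorphic functions, hence subharmonic. So it is at most its maximum on the unit circle, which remains bounded as $t\to0$. For $x\in[-1,0)$ we have $\Phi_t(x)\to\Phi_0(x)=|x|^{R(\theta+\beta)}$, and so
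$$\tr(\Phi_0K\Phi_0^*)=\rmO(|x|^{-\lambda-\beta})\qquad(x\to0).$$
The eigenvalues of $R(\theta+\beta)$ are $\pm\nu/2$ with $\nu>\lambda+\beta$. So the image of $K$ is the eigenline of $\nu/2$. It is spanned by $(\nu+\theta+\beta,\nu-\theta-\beta)$, on which $\delta$ is positive.
\end{proof}

\begin{prop} \label{nonresonant}
In cases (I) and (II), the monodromy of (\ref{system}) is unitarizable for some $t\in(0,1)$.
\end{prop}

\begin{proof}
By lemma \ref{reflection}, it suffices to find an interval $(t_0,t_1)\subset U$ such that $\delta(K_t)$ is positive near $t_0$ and negative near $t_1$. By lemma \ref{limits}, there is a smallest $t_1\in(0,1)$ with $r(t_1)=\lambda+b$.

In case (I), the difference $\cos\pi(\lambda-b)-\cos\pi(\lambda+b)=2\sin\pi\lambda\,\sin\pi b$ has the sign of $(-1)^n$. So there is $r'\in(\lambda+b,n+2]$ with $\cos\pi r'=\cos\pi(\lambda-b)$. Let $t_0$ be the largest $t<t_1$ with $r(t)=r'$, or $0$ if there is none. In case (II), the number $r'=2n-\lambda+b$ lies in $(n-1,\lambda+b)$ and also satisfies $\cos\pi r'=\cos\pi(\lambda-b)$. Since $r(0)=0$, there is a largest $t_0\in(0,t_1)$ with $r(t_0)=r'$.

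In both cases $r(t)$ lies strictly between $r'$ and $\lambda+b$ on $(t_0,t_1)$, so this interval is contained in $U$. The group $\Gamma_{t_1}$ is reducible, and so is $\Gamma_{t_0}$ if $t_0>0$. By lemmas \ref{boundary}(a) and \ref{signs}(a), $\delta$ is negative on every limit point of $K_t$ as $t\to t_1$. It is positive on every limit point as $t\to t_0$: this follows from lemmas \ref{boundary}(a) and \ref{signs}(b),(c) if $t_0>0$, and from lemma \ref{boundary}(b) if $t_0=0$.
\end{proof}

\subsection{The existence theorem}

\begin{thm} \label{existence}
Let $k\geqslant1$ and let $d$ be a positive divisor of $k$. Let $\mu$ be a real number such that
$$\mu>d,\qquad\mu\neq k+d,\qquad\mu+k\notin(k+d)\Z.$$
Then there exists a $2$-catenoidal surface of genus $k$ and growth $1-\mu$.
\end{thm}

\begin{proof}
The hypotheses mean that $\lambda>1-\beta$, $\lambda\neq1$ and $\lambda+\beta\notin\Z$. So either $\lambda$ is an integer at least $2$, or (I) holds, or (II) holds. We apply proposition \ref{resonant} or \ref{nonresonant}, and then lemma \ref{construction}.
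\end{proof}

\begin{cor} \label{range}
Let $k\geqslant1$ and $\mu>1$. Assume that $\mu+k$ is not a common multiple of $2k$ and $k+1$, and that $(k,\mu)$ is neither $(1,2)$ nor $(2,4)$. Then there exists a $2$-catenoidal surface of genus $k$ and growth $1-\mu$. In particular, this holds if $\mu\notin\Z$ or if $k>\sqrt\mu$.
\end{cor}

\begin{proof}
Theorem \ref{existence} applies with $d=1$ unless $\mu=k+1$ or $\mu+k\in(k+1)\Z$. In these two cases $\mu>k$, and we take $d=k$. If $\mu=k+1$, then $\mu+k$ is odd, and $\mu=2k$ only for $k=1$. If $\mu+k\in(k+1)\Z$, then $\mu+k\notin2k\Z$ by hypothesis, and $\mu=2k$ only for $k=2$. Finally, all the excluded pairs satisfy $\mu\in\Z$ and $\mu\geqslant k^2$.
\end{proof}

\section{Two exceptional growths in genus one}

\subsection{Normal form}

For $t\in\C\setminus\{0,1\}$, we consider the torus $G^2=x(t-x)/(x-1)$ and, on this torus, the equation
\begin{equation} \label{heun}
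\ddot A+p(\dot A-A)=0,\qquad 2p=\frac{2\dot G}G=1-\frac{(1-t)x}{(x-t)(x-1)},
\end{equation}
where the dot denotes $x\,\rmd/\rmd x$.

\begin{lemma} \label{normalform}
Let $\Sigma$ be a $2$-catenoidal surface of genus one and growth $1-\mu$. Then $\mu\neq2$. If $\mu=3$, then the monodromy of (\ref{heun}) is unitarizable for some $t$.
\end{lemma}

\begin{proof}
By theorem \ref{twoends}, we can assume that $G$ has a simple zero at one end and a simple pole at the other. As in the proof of theorem \ref{onepoint}, $h$ takes the value $h_0=(\mu^2-1)/4$ at both ends. So $\eta$ has two simple poles, and hence two zeros. Since (\ref{alpha}) is holomorphic and nowhere zero on $M$, these zeros are the zeros and poles of $G$ in $M$, with the same multiplicities. Thus $G$ has degree $2$, with one more zero $q_0$ and one more pole $q_\infty$, and $h$ has double zeros at $q_0$ and $q_\infty$.

Write $\bar M$ as $y^2=V_4(G)$, where $V_4$ has degree $4$ and $V_4(0)\neq0$. The poles of $h$ are simple and lie at branch points of $G$. Therefore $h=\frac{h_0}2(1+V(G)/y)$ for a polynomial $V$ of degree at most $2$. The function $h(h_0-h)=h_0^2(V_4-V^2)/(4V_4)$ has zeros of order exactly two at $G=0$ and $G=\infty$. So $V_4=V^2-\varepsilon G^2$ with $\varepsilon\neq0$. Multiplying $G$ and $y$ by constants, we can assume that $V=1+\gamma G+G^2$. At the end where $G=0$, we obtain
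$$h=\sum_{i\geqslant0}h_iG^i=h_0\left(1+\frac\varepsilon4G^2-\frac{\gamma\varepsilon}2G^3+\rmO(G^4)\right).$$
By (\ref{localW}), $W_1=G^{(1-\mu)/2}\sum w_jG^j$ with $w_0\neq0$, and (\ref{eqW}) gives
$$j(j-\mu)w_j=\sum_{i=1}^jh_iw_{j-i}.$$
Since $h_1=0$, we have $w_1=0$. For $\mu=2$ we get $h_2=0$, which is impossible. For $\mu=3$ we get $h_3=0$, that is, $\gamma=0$.

In the latter case the involution $(G,y)\mapsto(-G,y)$ preserves $\eta$ and fixes the two ends, $q_0$ and $q_\infty$. The quotient is a sphere. Let $x$ be the coordinate on it which takes the same values as $G$ at the ends and the value $1$ at $q_\infty$, and let $t=x(q_0)$. Since $h_0=2$, we have $\eta=\rmd x/x$. After multiplying $G$ by a constant, $G^2=x(t-x)/(x-1)$. By (\ref{alpha}), $A$ and $B$ are then independent solutions of (\ref{heun}).
\end{proof}

\subsection{The value $\mu=3$}

We use the following theorem of Chen and Lin (\cite{chenlin}). Let $\omega_0=0$, $\omega_1=1$, $\omega_2\in i\R_{>0}$ and $\omega_3=\omega_1+\omega_2$, and let $\wp$ be the Weierstrass function of this rectangular lattice. Let $n_0,\dots,n_3$ be non-negative integers, not all zero, with $|n_1+n_2-n_0-n_3|<2$. Then for every $E\in\C$ the monodromy of
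\begin{equation} \label{lame}
y''=\Big(\sum_{j=0}^3n_j(n_j+1)\wp(z+\omega_j/2)+E\Big)y
\end{equation}
is not unitarizable.

\begin{lemma} \label{three}
The monodromy of (\ref{heun}) is not unitarizable for any $t\in\C\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
In the variable $x$, the differences of exponents are $3/2$ at $0$, $1$ and $\infty$, and $1/2$ at $t$. So in a flat coordinate of the torus the normal form of (\ref{heun}) is (\ref{lame}), where $(n_j)$ is a permutation of $(1,1,1,0)$. If $t$ is real, the torus is rectangular and the theorem of Chen and Lin applies. By conjugation, it remains to treat $\im t>0$. We do this by showing that one period is a positive harmonic function of $t$.

Set
$$T(x)=t(1-2x)^2+4x(1-x-x^2),\qquad\Psi=\frac T{x^2},\qquad\kappa=2\sqrt{8t-5}\sqrt{t-4}.$$
We have $\dot\Psi-2\Psi=4x^{-2}(x-1)(x^2+(3-2t)x+t)$, and expanding gives
\begin{equation} \label{product}
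2\Psi\ddot\Psi-\dot\Psi^2+2p\Psi(\dot\Psi-2\Psi)+\frac{\kappa^2}{G^2}=0.
\end{equation}
This identity says that the functions $\sqrt\Psi\exp(\pm\frac12\int\psi)$ solve (\ref{heun}), where
$$\psi=\frac{\kappa\,\rmd x}{xG\Psi}=\kappa\,\frac{\sqrt x\sqrt{x-1}}{\sqrt{t-x}}\,\frac{\rmd x}{T(x)}.$$
Assume that $t\notin\{0,\frac58,1,4\}$. Then $T$ does not vanish at $0$, $1$ or $t$. By (\ref{product}), the poles of $\psi$ on the torus are simple, with residues $\pm1$. The monodromy is unitarizable if and only if all the periods of $\psi$ are imaginary.

For $\im x\leqslant0\leqslant\im t$, we take the arguments of $x$ and $x-1$ in $[-\pi,0]$, and those of $t-x$, $8t-5$ and $t-4$ in $[0,\pi]$. We integrate along paths in the lower half-plane. Since the residues are real, the real parts of the integrals do not depend on the paths. The arcs from $0$ to $1$ and from $1$ to $\infty$ lift to a basis of the homology of the torus. The function
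$$u(t)=\re\int_0^1\psi$$
is harmonic for $\im t>0$ and continuous up to $\R\setminus\{0,\frac58,1,4\}$. We examine its boundary values.

If $t>4$, then $\psi$ is imaginary on $(0,1)$, so $u(t)=0$.

If $\frac58<t<4$ and $t\neq1$, set $x_0=\max(1,t)$. Then $\psi$ is imaginary on $(-\infty,0)$ and on $(1,x_0)$. For $x>x_0$ it is a positive multiple of $\rmd x/T$. There $T(x)\leqslant x(5-8x)<0$, as we see by replacing $t$ by $x$ in the definition of $T$. Hence $u(t)=-\int_{x_0}^\infty\psi>0$.

If $t<\frac58$ and $t\neq0$, then $\psi$ is imaginary on $(1,\infty)$. Since the monodromy is not unitarizable for real $t$, we have $u(t)\neq0$. For small $t$, we integrate from $0$ to $-i$ along the imaginary axis, and then from $-i$ to $1$. On the first segment, for $|x|\geqslant|t|$, we have
$$\psi=\left(\sqrt5+\rmO(x)+\rmO(t/x)\right)\frac{\rmd x}x.$$
The rest of the path gives a bounded contribution. So $u(t)\to+\infty$ as $t\to0$, and $u$ is positive on $(-\infty,0)$ and on $(0,\frac58)$.

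Finally, $e^{\pm u}$ are the moduli of the eigenvalues of a monodromy matrix of (\ref{system}), for $k=d=1$, $\mu=3$, $(a,a')=(t,1)$ and a loop around the arc from $0$ to $1$. The residues of this system do not depend on $t$. So Gronwall's lemma bounds $|u|$ by a constant times the integral of $|\rmd x|/\mathrm{dist}(x,\{0,1,t\})$ along the loop. Hence $u$ is bounded near $\frac58$, $4$ and $\infty$, and grows at most logarithmically at $0$ and $1$. By the Phragm\'en--Lindel\"of principle, $u>0$ for $\im t>0$.
\end{proof}

Lemmas \ref{normalform} and \ref{three} give the following result.

\begin{thm} \label{gaps}
There is no $2$-catenoidal surface of genus one and growth $1-\mu$ with $\mu=2$ or $\mu=3$.
\end{thm}

\begin{rem} \label{open}
In genus one, the only values left undecided are the odd integers $\mu\geqslant5$. In genus $k\geqslant2$, apart from $(k,\mu)=(2,4)$, an undecided value is an integer such that $\mu+k$ is a multiple of both $2k$ and $k+1$. We do not know whether any of the undecided values occurs.
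\end{rem}

\section{Geometric applications}

\begin{cor}
The flux polynomials of the ends of $2$-catenoidal surfaces of positive genus are exactly the polynomials (\ref{poly}), where $\cB$ is the asymptotic boundary of the end, $\cA\neq\cB$ is that of the other end, and $\mu>1$. Each such triple $(\cA,\cB,\mu)$ occurs in every genus greater than $\sqrt\mu$.
\end{cor}

\begin{proof}
This follows from theorem \ref{twoends} and corollary \ref{range}, since the isometries of $\h^3$ act transitively on oriented geodesics.
\end{proof}

The next result settles the case $\mathbf I(-1,-1)$, which is listed as unknown in the classification of \cite{ruylow}.

\begin{cor}
There is no complete Bryant surface of genus one with two ends whose hyperbolic Gauss map has degree $2$ and whose Hopf differential has a simple pole at each end.
\end{cor}

\begin{proof}
Such a surface gives equality in the Osserman-type inequality of Umehara and Yamada, so its ends are embedded (see \cite{ruylow}, section 2). They are regular and the poles are simple, so they have finite total curvature and are horospherical. This contradicts theorem \ref{twoends}.
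\end{proof}

Finally, the coplanarity of three axes proved in \cite{daniel} holds without any hypothesis on the asymptotic boundaries.

\begin{prop}
Let $\Sigma$ be a $3$-catenoidal surface whose ends are catenoidal, with axes $(\cA_j,\cB_j)$ and growths $1-\mu_j$. Then the three axes lie in a plane. If the $\cB_j$ are not distinct, then after renumbering the ends we have $\cB_1=\cB_2=\cA_3$ and $\mu_1^2+\mu_2^2=1+\mu_3^2$.
\end{prop}

\begin{proof}
The case where the $\cB_j$ are distinct is treated in \cite{daniel}. Otherwise, by theorem \ref{onepoint}, we can assume that $\cB_1=\cB_2=\infty$ and $\cB_3=0$. Set $\sigma_j=1-\mu_j^2$. The first two flux polynomials are $-2\pi\sigma_j(\xi-\cA_j)$. So the third one has degree at most one. This means that $\cA_3=\infty$ and that it equals $2\pi\sigma_3\xi$. The balancing formula gives $\sigma_3=\sigma_1+\sigma_2$ and $\sigma_1\cA_1+\sigma_2\cA_2=0$. Hence the axes are the vertical lines above three collinear points.
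\end{proof}

\end{document}
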